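\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools,enumerate,hyperref}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage[sc, small, center]{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\OrbL}{\mathrm{Orb}^{\mathrm{ab}}_{\mathcal{L}^2_G}}
\newcommand{\OrbG}{\mathrm{Orb}^{\mathrm{ab}}_{G}}
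\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Ell}{\mathcal{E}\ell\ell}
\newcommand{\bEll}{\mathbf{Ell}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mor}{\mathcal{M}^{\mathrm{or}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
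\newcommand{\bP}{\mathbb{P}}

\begin{document}

\begin{center}
{\bf THE 2-LOOP GROUPOID AND EQUIVARIANT TOPOLOGICAL MODULAR FORMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 8mm

\begin{abstract}
For every compact Lie group $G$, we lift the complex-analytic $G$-equivariant elliptic cohomology of Rezk and Spong to sheaves of $E_\infty$-algebras. On finite $G$-complexes, we identify its global sections with the holomorphic base change of the equivariant topological modular forms of Lurie and Gepner--Meier. We show that Spong's sheaves glue to an explicit coherent sheaf on the moduli space of flat $G$-bundles. We also determine exactly when they form a cocartesian section, and prove the change-of-subgroup formula that holds in general.
\end{abstract}

\tableofcontents

\footnotetext{2020 Mathematics Subject Classification 55N34, 55N91}

\section{Introduction}

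Equivariant elliptic cohomology has been approached from two directions. Over the complex numbers, Grojnowski \cite{Groj} assembled it from the Borel cohomology of fixed-point sets. His theory now has geometric models in terms of differential forms \cite{BET}, double loop spaces \cite{Rezk,Spong21} and algebraic loop spaces \cite{BK,FT}. In homotopy theory, Lurie \cite{Lurie} and Gepner and Meier \cite{GM} derive it from an oriented spectral elliptic curve, and the universal curve gives the theory $\TMF_G$ of equivariant topological modular forms. A general framework for such theories, for abelian groups, is developed in \cite{LMN}.

For finite groups the two directions are linked by character theory \cite{HKR,Lurie3}. For groups of positive dimension, the geometric models have been compared with Grojnowski's theory, but we know of no comparison with $\TMF_G$. Forero-Pulido and Tomasini \cite{FT} state such a comparison for their model as an expectation. The link with homotopy theory is also a motivation of Spong's paper \cite{Spong}, which follows a proposal of Rezk \cite{Rezktalk} and extends the double loop model to all compact Lie groups. In this paper we prove the comparison for that model, with no restriction on the group. \\

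\noindent {\bf Summary of the construction.} We first recall the setting of \cite{Spong}. The groupoid $\mathcal{L}^2_G$ consists of smooth principal $G$-bundles $P\to\Sigma$ over surfaces of genus one and their $G$-diffeomorphisms. Its abelian orbit category $\OrbL$ has as objects the pairs $(P,T)$ with $T\leq\Aut(P)$ compact abelian. Inside the complex vector space $T^\C=\Hom(\C,T)$ lies the open set $\Fr(T)$ of \emph{frames}, the homomorphisms through which $\C$ acts transitively on $\Sigma$. For a finite $G$-complex $X$, Spong defines graded sheaves
\[
\Ell^\bullet_{G,P,T}(X)=\cH^\bullet_T(\Map_G(P,X))|_{\Fr(T)},
\]
where $\cH^\bullet_T$ is Borel cohomology with holomorphic coefficients, extended from finite $T$-complexes by an inverse limit. Each morphism $\phi:(P,T)\to(P',T')$ gives a \emph{transition map} $\phi^*\Ell^\bullet_{G,P',T'}(X)\to\Ell^\bullet_{G,P,T}(X)$. The whole system $\Ell^\bullet_G(X)$ is a \emph{cocartesian section} if all transition maps are isomorphisms.

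We replace $\cH^\bullet_T$ by a functor $\bH_T$ with values in sheaves of $E_\infty$-algebras. To do so, we make holomorphic functions on $K^\C$ functorial for the full mapping spaces $\Hom(K,K')\times BK'$ of the global orbit category. A simplex of $BK'$, represented by a connection with curvature $\kappa$, acts by the Taylor expansion
\[
f(z)\longmapsto f(z+u^{-1}\kappa),
\]
where $u$ is the periodicity class. We then put
\[
\bEll_{G,P,T}(X):=\bH_T(\Map_G(P,X))|_{\Fr(T)}.
\]
The same Taylor expansion makes sense on an elliptic curve, where it defines an orientation. This is what connects the construction with $\TMF_G$.\\

\noindent {\bf Main results.} Theorem A of \cite{Spong} states that $\Ell^\bullet_G$ is a cohomology theory on finite $G$-complexes and that its values are cocartesian sections. The second assertion needs a hypothesis: it fails for $X=G$ whenever $G$ is nontrivial (Example \ref{counter}). Our first theorem extends the first assertion and gives the exact form of the second. It combines Propositions \ref{lift}, \ref{change} and \ref{criterion}.\\

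\noindent THEOREM A. {\em The functor $\bEll_G$ is defined on all $G$-spaces and takes homotopy colimits to limits. If $X$ is finite, then the following hold.
\begin{enumerate}[(i)]
\item $\bEll_{G,P,T}(X)$ is perfect, and its graded cohomology sheaf is $\Ell^\bullet_{G,P,T}(X)$.
\item For every $\phi:(P,T)\to(P',T')$, the transition map identifies the cohomology sheaf of the derived pullback $\phi^*\bEll_{G,P',T'}(X)$ with the invariants
\[
\Ell^\bullet_{G,P,T}(X)^{\pi_0(T'/\phi T)}.
\]
In particular, $\bEll_G(X)$ is cocartesian over the objects for which $T$ is a torus.
\item $\Ell^\bullet_G(X)$ is cocartesian if and only if, for every commuting pair $g,h\in G$ with centraliser $Z$, the restriction $H^\bullet_Z(X^{g,h};\C)\to H^\bullet(X^{g,h};\C)$ is surjective.
\end{enumerate}}

Let $\cB$ be the complex manifold of lattices in $\C$, and let $R=\cO(\cB)[u^{\pm1}]$, with $u$ in cohomological degree $2$. We construct an $E_\infty$-map $\TMF\to R$. Our principal result is the following (Theorem \ref{tmf}).\\

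\noindent THEOREM B. {\em For every compact Lie group $G$ and every finite $G$-complex $X$, there is a natural equivalence of $E_\infty$-$R$-algebras
\[
R\otimes_{\TMF}\TMF_G(X)\ \simeq\ \lim_{(P,T)}\Gamma\big(\Fr(T),\,\bH_T(\Map_G(P,X))\big).
\]}

The right-hand side can be computed from Spong's original sheaves. Let $M_G$ be the space of pairs consisting of a lattice $\Lambda$ and a conjugacy class of homomorphisms $\rho:\Lambda\to G$. Holonomy defines maps $\Fr(T)\to M_G$. Let $\cE^\bullet_G(X)$ be the ordinary limit over $\OrbL$ of the direct images of the sheaves $\Ell^\bullet_{G,P,T}(X)$. The next result is proved in Section \ref{coherence}.\\

\noindent THEOREM C. {\em The functor $\cE^\bullet_G$ is a cohomology theory on finite $G$-complexes, and $\cO_{M_G}:=\cE^0_G(\pt)$ makes $M_G$ a normal complex space. Each $\cE^j_G(X)$ is coherent. Near a homomorphism $\rho$ with centraliser $Z$, there is an isomorphism
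\[
\cE^\bullet_G(X)\cong H^\bullet_Z(X^\rho;\C)\otimes_{H^\bullet(BZ;\C)}\cO_{M_G}[u^{\pm1}].
\]
There is a convergent spectral sequence $H^i(M_G,\cE^j_G(X))\Rightarrow\pi_{-i-j}(R\otimes_{\TMF}\TMF_G(X))$.}\\

\noindent {\bf Relationship to earlier work.} Rezk \cite{Rezk} conjectured that the double loop construction yields a coherent sheaf whose fibres are Grojnowski's theory, and Spong \cite{Spong21} proved this for tori. Theorem C extends the coherence statement to all compact Lie groups, including disconnected ones, and to all components of $M_G$. Its local formula has the shape of the sheaves of Grojnowski and of Berwick-Evans and Tripathy \cite{BET}. What is new is that the formula is deduced from the 2-loop groupoid and that it computes $\TMF_G$ after base change. For finite $G$, Theorems B and C amount to a form of the character theory of \cite{HKR,Lurie3}.

We use several known ideas. The localisation theorem and the local finiteness of $\Map_G(P,X)$ are due to Spong, and do not depend on the assertion corrected above. Defining a theory by its values on abelian orbits is Lurie's method \cite{Lurie}. The model of $BK$ by connections belongs to simplicial Chern--Weil theory (see \cite{FH}), and the local structure of spaces of commuting pairs is classical (see \cite{BFM}). Descent along flag manifolds goes back to Quillen \cite{Quillen} and is used in \cite{HKR}. Results on nonabelian groups are announced in \cite{GM} for a sequel. We prove the base change property that we need (Proposition \ref{basechange}) and claim no priority for it.\\

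\noindent {\bf Outline of the paper.} In Section \ref{s2} we show that the part of $\OrbL$ which carries frames is left fibred over the orbit category of $G$, and that the spaces of frames uniformise moduli spaces of flat bundles. In Section \ref{s3} we construct the structure sheaves and the oriented elliptic curve. In Section \ref{s4} we define $\bH_T$ and compare it with $\cH^\bullet_T$. Section \ref{s5} contains the proofs of the main results.\\

\noindent {\bf Notation and conventions.} The group $G$ acts on the left, also on principal bundles. Subgroups are closed, $\bT=\R/\Z$, and $\widehat K=\Hom(K,\bT)$. Compact subgroups of $\Aut(P)$ are Lie groups acting smoothly \cite[Chapter V]{MZ}. We call a $G$-space \emph{finite} if it has finitely many orbit types and the $G$-homotopy type of a finite $G$-CW complex. This class is closed under products and restriction to subgroups \cite{Illman}. We write $H_K(Y)$ and $C_K(Y)$ for Borel cohomology and cochains with complex coefficients, and omit $Y$ when it is a point.

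We fix a generator $u$ of the complex line $\omega=\Hom(\C,\bT)$. It identifies $K^\C=\Hom(\widehat K,\omega)$ with $\Lie(K)\otimes\C$, and the graded sheaf $\cO^\bullet_M$ of \cite{Spong} with $\cO_M[u^{\pm1}]$. Sheaves written in bold are hypercomplete sheaves of $E_\infty$-$\C$-algebras, and all operations on them are derived. We write $h^\bullet$ for their cohomology sheaves. A space equipped with such a sheaf is a \emph{derived ringed space}.

\section{Frames and holonomy}\label{s2}

\subsection{Orbit categories}

Let $\Ab$ be the ordinary category of compact abelian Lie groups. The global orbit category $\Glo$ has an object $\bB A$ for each $A\in\Ab$, mapping spaces $\Hom(A,A')\times BA'$, and composition $(\psi,y)(\phi,x)=(\psi\phi,y+\psi x)$. There are evident functors $\Ab\to\Glo\to\Ab$.

For objects $(P,K)$ and $(P',K')$ of $\OrbL$, let $\Tr(K,K')$ be the space of $G$-diffeomorphisms $h:P\to P'$ with $hKh^{-1}\leq K'$. The conjugation map $c_h:K\to K'$ is locally constant in $h$, because $\Hom(K,K')$ is discrete. The mapping space in $\OrbL$ is $\Tr(K,K')/K'$ \cite[Proposition 3.3]{Spong}. The compact Lie group $K'$ acts freely on the metrisable space $\Tr(K,K')$, so the quotient map is a principal bundle and we may use homotopy quotients instead. Then $h\mapsto c_h$ defines a functor of $\infty$-categories
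\[
\OrbL\longrightarrow\Glo,\qquad (P,K)\longmapsto\bB K.
\]
The same description applies to $G$-bundles over a point. Via $(P,K)\mapsto P/K$, it then gives the category $\OrbG$ of $G$-orbits with abelian isotropy, with its usual functor $G/A\mapsto\bB A$.

\begin{lemma}\label{slice}
The slice of $\OrbL$ over $(P,T)$ is equivalent, over $\Glo$, to the orbit category $\Orb_T$.
\end{lemma}

\begin{proof}
The functor sending $T/K$ to $(P,K)\to(P,T)$ is essentially surjective. For $K,K'\leq T$, the subspace $\Tr(K,K')\subset\Tr(K,T)$ is open, closed and $T$-invariant. So the homotopy fibre of $\Tr(K,K')_{hK'}\to\Tr(K,T)_{hT}$ over the identity of $P$ is $T/K'$ if $K\leq K'$, and is empty otherwise. This is $\Map_T(T/K,T/K')$.
\end{proof}

\subsection{Transitive objects}

\begin{definition}
An object $(P,T)$ is \emph{transitive} if $T$ acts transitively on $\Sigma$. In that case, $A\leq T$ denotes the subgroup acting trivially on $\Sigma$. We write $\cT\subset\OrbL$ for the full subcategory of transitive objects.
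\end{definition}

Let $(P,T)$ be transitive. Since $T$ is abelian, $T/A$ acts simply transitively on $\Sigma$ and is a $2$-torus. For $b\in\Sigma$ we have $P=T\times_AP_b$, so $A$ acts faithfully on the fibre $P_b$. A point of $P_b$ identifies $A$ with a subgroup of $G$ and $P/T$ with $G/A$. For every $G$-space $X$ we therefore have
\begin{equation}\label{fixed}
\Map_G(P,X)^T=\Map_G(P/T,X)=X^A.
\end{equation}
An object is transitive exactly when it has a frame, and a morphism with transitive source has transitive target.

\begin{definition}
Let $\Ex$ be the ordinary category of pairs $A\leq T$ of compact abelian Lie groups with $T/A$ a $2$-torus. A morphism is a homomorphism $T\to T'$ that carries $A$ into $A'$ and induces an isomorphism $T/A\cong T'/A'$.
\end{definition}

Such a morphism exhibits $T'$ as the pushout of $T$ along $A\to A'$, and such pushouts always exist. Hence the functor $\Ex\to\Ab$ given by $(A\leq T)\mapsto A$ is a left fibration. We denote its fibre by $\Ex(A)$.

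\begin{proposition}\label{fibration}
There is an equivalence
\[
\cT\simeq\OrbG\times_{\Ab}\Ex,\qquad(P,T)\longmapsto(P/T,\ A\leq T).
\]
In particular, $\cT\to\OrbG$ is a left fibration with fibres $\Ex(A)$. Under this equivalence, $(P,T)\mapsto\bB T$ is the composite $\OrbG\times_\Ab\Ex\to\Glo\times_\Ab\Ex\to\Glo$, where the last functor is given on mapping spaces by the maps $BA'\to BT'$.
\end{proposition}

\begin{proof}
Choose a base point $b\in\Sigma$ for each transitive object, and let $\Tr_*\subset\Tr(T,T')$ consist of the maps preserving base points. Then $\Tr(T,T')=T'\times_{A'}\Tr_*$. So $\cT$ is equivalent to the category with mapping spaces $(\Tr_*)_{hA'}$.

Consider the map $h\mapsto(h|_{P_b},c_h)$ on $\Tr_*$. Its target is the space of pairs $(h_0,\phi)$, where $h_0:P_b\to P'_{b'}$ is a $G$-map conjugating $A$ into $A'$, and $\phi$ is a morphism of $\Ex$ extending $c_{h_0}$. It has a continuous inverse, given by $h(tp)=\phi(t)h_0(p)$ for $t\in T$ and $p\in P_b$. This $h$ is well defined because $P=T\times_AP_b$. It is a diffeomorphism because it is a smooth $G$-map covering $T/A\cong T'/A'$. These homeomorphisms are $A'$-equivariant and respect composition. This proves full faithfulness and the last assertion.

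Finally, given $A\leq G$ and $T\in\Ex(A)$, the group $T$ acts faithfully on the bundle $T\times_AG\to T/A$. This proves essential surjectivity.
\end{proof}

\subsection{Moduli spaces of flat bundles}

For a lattice $\Lambda\subset\C$, let $\Lambda^\perp\subset\omega$ be its annihilator. We give $\cB$ the complex structure for which a basis of $\Lambda^\perp$ is a system of local coordinates. The Weierstrass invariants of $\Lambda^\perp\subset\omega\cong\C$ identify $\cB$ with the analytification of $\cB^\alg=\Spec\C[g_2,g_3,\Delta^{-1}]$. The Weierstrass curve $E\to\cB^\alg$ has fibres $\omega/\Lambda^\perp=\Hom(\Lambda,\bT)$.

We topologise $M_G$ as a locally trivial bundle over $\cB$ with fibres $\Hom(\Lambda,G)/G$. If $A$ is abelian, then $M_A$ is the analytification of $M^\alg_A=\Hom(\widehat A,E)$, and $A^\C$ acts on it by $\xi\cdot(\Lambda,\rho)=(\Lambda,\rho\cdot\xi|_\Lambda)$. For $A\leq G$ the map $\pi_A:M_A\to M_G$ is proper. It has finite fibres, as one sees from the eigenvalues in a faithful representation of $G$.

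For $(A\leq T)\in\Ex$, let $\Fr(T)$ be the set of $\gamma\in T^\C$ that map onto $T/A$. Define
\[
\hol_T:\Fr(T)\to M_A,\qquad\gamma\mapsto(\Lambda,\gamma|_\Lambda),\quad\text{where }\Lambda=\gamma^{-1}(A).
\]
This map is natural on $\Ex$ and is $A^\C$-equivariant.

\begin{lemma}\label{hol}\hfill
\begin{enumerate}[(i)]
\item The map $\hol_T$ is a local biholomorphism.
\item For every sheaf $\mathcal J$ on $M_A$, ordinary or derived, the map $\mathcal J\to\lim_{T\in\Ex(A)}\hol_{T*}\hol_T^{-1}\mathcal J$ is an equivalence.
\item For $A_1\leq A$, the closed set $\hol_T^{-1}(M_{A_1})$ is the topological disjoint union of the $\Fr(K)$, taken over the subgroups $K\leq T$ with $KA=T$ and $K\cap A=A_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A frame is a homomorphism $\widehat T\to\omega$ that maps $\widehat{T/A}$ isomorphically onto a lattice. This lattice is $\Lambda^\perp$, and the holonomy is the induced map $\widehat A\to\omega/\Lambda^\perp$. So $\hol_T$ is holomorphic. The space $\Fr(T)$ is a principal $A^\C$-bundle over a covering space of $\cB$, and $A^\C$ acts on the fibres of $M_A\to\cB$ through their exponential maps. This gives (i).

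A point $(\Lambda,\rho)$ of $M_A$ is the holonomy of the tautological frame in the pushout $(\C\times A)/\Lambda$. Any pair $(T,\gamma)$ with this holonomy is uniquely isomorphic to that one. Together with (i), this shows that $\hol_T$ is a principal covering of an open subset of $M_A$, with group $\Aut_{\Ex(A)}(T)$. It also shows that these open subsets, one for each isomorphism class of $T$, partition $M_A$. Now (ii) is descent along principal coverings.

If $\gamma$ has holonomy in $A_1$, then $K=\gamma(\C)A_1$ is compact and is the only subgroup as in (iii) with $\gamma\in\Fr(K)$. Each $\Fr(K)$ is open in $\hol_T^{-1}(M_{A_1})$, since both spaces map to $M_{A_1}$ by local homeomorphisms. This gives (iii).
\end{proof}

\begin{notation}\label{rho}
For $\rho:\Lambda_0\to G$, let $D$ be the closure of its image and $Z=Z(\rho)$ its centraliser. Let $S$ be a maximal torus of $Z$, and put $W=N_Z(S)/S$ and $A_\rho=DS$. Over a small ball $V\subset\cB$ around $\Lambda_0$, we identify all lattices with $\Lambda_0$. For every abelian $A\geq D$, the map
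\begin{equation}\label{chart}
V\times A^\C\to M_A,\qquad(\Lambda,\xi)\mapsto(\Lambda,\rho\cdot\xi|_\Lambda)
\end{equation}
is a holomorphic chart near $\rho$. Indeed, for $\chi\in\widehat A$ the point $\chi\rho\in\omega/\Lambda^\perp$ has constant real coordinates in a basis of $\Lambda^\perp$. When $A=A_\rho$ we have $A^\C=S^\C$, and the chart is $W$-equivariant.
\end{notation}

\begin{lemma}\label{localM}
There are arbitrarily small $W$-invariant open neighbourhoods $U$ of $\rho$ in $M_{A_\rho}$ such that $U/W\to M_G$ is an open embedding. For $\rho'\in U$, the torus $S$ is maximal in $Z(\rho')$, we have $A_{\rho'}=A_\rho$, and the Weyl group of $Z(\rho')$ is the stabiliser of $\rho'$ in $W$.
\end{lemma}

\begin{proof}
By local triviality we may fix the lattice and regard $\rho$ as a commuting pair $(g,h)$. The slice theorem for conjugation says that every element near $g$ is conjugate, by an element near $1$, to some $ge^x$ with $x\in\Lie Z_G(g)$ small. It also says that an element conjugating one such $ge^x$ to another $ge^{x'}$ centralises $g$ and carries $x$ to $x'$. We apply this to $g\in G$ and to $h\in Z_G(g)$.

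Let $(g',h')$ be a commuting pair near $(g,h)$. After conjugation $g'=ge^x$, and then $h'$ centralises $g$ and $x$. After conjugation in $Z_G(g)$ we also have $h'=he^y$ with $y\in\Lie Z$ small. Each $e^{tx}$ lies in $Z_G(g)$ and commutes with $h'$, so it centralises $h$ and $y$. Thus $x$ and $y$ are commuting elements of $\Lie Z$, and we can conjugate them into $\Lie S$. So every neighbourhood of $\rho$ in $M_{A_\rho}$ maps onto a neighbourhood in $M_G$.

By the second half of the slice theorem, an element conjugating one small pair $(ge^x,he^y)$ to another lies in $Z$. Pairs in $\Lie S$ that are conjugate under $Z$ are conjugate under $N_Z(S)$, by conjugacy of maximal tori in their centralisers. So for small $U$ the map $U/W\to M_G$ is injective, and $S\leq Z(\rho')\leq Z$ for $\rho'\in U$. As $\rho'$ agrees with $\rho$ modulo $S$, the last sentence of the lemma follows. The previous paragraph, applied at each $\rho'\in U$, now shows that the map is open.
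\end{proof}

\section{Structure sheaves over the global orbit category}\label{s3}

\subsection{Translation by curvature}

\begin{definition}
An object $(A,M)$ of the category $\cD$ consists of a group $A\in\Ab$, a space $M$ with a sheaf $\cO_M$ of commutative $\C$-algebras, and a linear map $v\mapsto\partial_v$ from $\Lie A$ to pairwise commuting $\C$-linear derivations of $\cO_M$. A morphism consists of a homomorphism $\phi:A\to A'$ and a map $f:M\to M'$ of $\C$-ringed spaces with $\partial_vf^*=f^*\partial_{\phi v}$. We write $\bO_M$ for the sheaf of $E_\infty$-algebras associated with $\cO_M[u^{\pm1}]$, with zero differential.
\end{definition}

\begin{proposition}\label{twist}
The functor $(A,M)\mapsto(M,\bO_M)$ from $\cD$ to derived ringed spaces extends to $\cD\times_\Ab\Glo$.
\end{proposition}

\begin{proof}
Consider the groupoid of connections on the trivial $A$-bundle over $\Delta^n$ and gauge transformations between them. Let
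\[
N(A)_n=\Omega^1(\Delta^n;\Lie A)\times C^\infty(\Delta^n,A)^n
\]
be the group of $n$-simplices of its nerve. The simplicial abelian group $N(A)$ maps onto the bar construction of the smooth singular complex of $A$, with contractible kernel $\Omega^1(\Delta^\bullet;\Lie A)$. So $N(A)$ is a model for $BA$, naturally in $A$, and we use it to present $\Glo$ as a simplicial category. Curvature is gauge invariant, so it defines a natural homomorphism $\kappa$ from $N(A)$ to the closed $2$-forms on $\Delta^\bullet$ with values in $\Lie A$. By Chern--Weil theory, and with a suitable choice of sign, $\chi(\kappa)$ represents $c_1(\chi)$ for all $\chi\in\widehat A$.

Put $\Omega_n=\Omega^\bullet(\Delta^n;\C)$. An $n$-simplex of a mapping space of $\cD\times_\Ab\Glo$ is a triple $(\phi,f,x)$ with $x\in N(A')_n$. Write $\kappa(x)=\sum_iv_i\otimes\kappa_i$ and $\partial_{\kappa(x)}=\sum_i\partial_{v_i}\otimes\kappa_i$. Then $u^{-1}\partial_{\kappa(x)}$ is a derivation of degree zero of the presheaf $\cO^\bullet_{M'}\otimes\Omega_n$. It is nilpotent, and it commutes with the differential because $\kappa(x)$ is closed. So
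\begin{equation}\label{taylor}
f^*\circ\exp(u^{-1}\partial_{\kappa(x)}):\ \cO^\bullet_{M'}\otimes\Omega_n\longrightarrow f_*\cO^\bullet_M\otimes\Omega_n
\end{equation}
is a map of presheaves of commutative differential graded $\Omega_n$-algebras. These maps are compatible with the simplicial operators. They are compatible with composition because
\[
f^*\exp(u^{-1}\partial_{\kappa(x)})\,g^*\exp(u^{-1}\partial_{\kappa(y)})=f^*g^*\exp(u^{-1}\partial_{\kappa(y+\psi x)})
\]
for a second simplex $(\psi,g,y)$.

We have obtained functors from the $n$th level of the simplicial category $\cD\times_\Ab\Glo$ to spaces with a sheaf of $E_\infty$-$\Omega_n$-algebras, compatibly with base change in $n$. The maps $\C\to\Omega_n$ are quasi-isomorphisms, so the targets form an essentially constant simplicial $\infty$-category. The $\infty$-category of a simplicial category is the colimit of its levels. Taking the colimit over $n$ gives the required functor.
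\end{proof}

\subsection{Examples}

\begin{example}\label{three}
The objects $(A,A^\C)$, $(A,M_A)$ and $(A,M^\alg_A)$, with their translation vector fields, define three sections of $\cD\to\Ab$. The vector fields on $M_A$ are algebraic, since $\partial/\partial z$ is dual to $dx/y$ on $E$. So we obtain three functors on $\Glo$, and analytification is a natural map from the second to the third. We abbreviate $\bO_{A^\C}$ to $\bO_A$ and $\cO^\bullet_{A^\C}$ to $\cO^\bullet_A$.
\end{example}

\begin{lemma}\label{holnat}
Holonomy defines a natural transformation $(\Fr(T),\bO_T)\to(M_A,\bO_{M_A})$ of functors on $\cT$.
\end{lemma}

\begin{proof}
By Proposition \ref{fibration}, the morphisms of $\cT$ act on the source through simplices of $N(A')\subset N(T')$. So the source is also the functor obtained by applying Proposition \ref{twist} to the objects $(A,\Fr(T))$. The maps $\hol_T:(A,\Fr(T))\to(A,M_A)$ form a natural transformation of functors $\Ex\to\cD$ over $\Ab$.
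\end{proof}

\begin{lemma}\label{cw}
There is a map $C_K\to\Gamma(K^\C,\bO_K)$, natural in $\bB K\in\Glo$, which sends $c_1(\chi)$ to $u\chi$, where $\chi\in\widehat K$ is regarded as a linear function on $K^\C$.
\end{lemma}

\begin{proof}
Let $\mathcal P_K$ be the polynomial algebra generated by the $u\chi$. The exponential in \eqref{taylor} sends $u\chi$ to $u\chi+\chi(\kappa(x))$. So the $\mathcal P_K$ form a functor on $\Glo^{\mathrm{op}}$, with a natural map to $\Gamma(K^\C,\bO_K)$. Restriction along all the maps $\bB1\to\bB K$ gives a natural map $\mathcal P_K\to\lim_{BK}\C=C_K$. It sends $u\chi$ to the class of $\chi(\kappa)$, which is $c_1(\chi)$. It is therefore an equivalence, and we invert it.
\end{proof}

\begin{remark}
In \cite{Spong}, $\lambda\in\C^\times$ acts by $f(z)u^j\mapsto\lambda^{-j}f(\lambda z)u^j$. This action commutes with $u^{-1}\partial_v$ and fixes $\mathcal P_K$. So the sheaves $\bH_T$ and $\bEll_G$ below carry an action of the discrete group $\C^\times$, and their comparison with Spong's sheaves respects it. We omit it from the notation.
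\end{remark}

\subsection{The oriented elliptic curve}\label{oriented}

We recall the homotopy-theoretic construction. Let $\sE$ be a spectral elliptic curve over an even, weakly periodic $E_\infty$-ring $k$ with $\pi_0k$ noetherian, and put $\sE_A=\Hom(\widehat A,\sE)$. A preorientation of $\sE$ determines an extension of the functor $A\mapsto\sE_A$ along $\Ab\to\Glo$ \cite[Section 3]{GM}. Conversely, every such extension comes from a preorientation \cite[Theorem 1.3.6 and Proposition 1.4.16]{LMN}. The preorientation is an \emph{orientation} if the induced map from $\Spf k^{B\bT}$ to the formal completion of $\sE$ is an equivalence.

The theory of \cite{GM} is Kan extended from abelian groups. Since every homomorphism factors through its image, it is given by
\[
k_G(X)=\lim_{G/A\to X}\Gamma(\sE_A,\cO),
\]
where $G/A$ runs over $\OrbG$. For a finite $A$-space $X$ there is also the quasi-coherent sheaf $\bE^\GM_A(X)=\lim_{A/K\to X}(\sE_K\to\sE_A)_*\cO$ on $\sE_A$. Oriented elliptic curves are classified by a stack $\Mor$ whose ring of functions is $\TMF$ \cite[Section 7]{Lurie2}. The ring $\TMF_G(X)$ is the limit of the $k_G(X)$ over all \'etale maps $\Spec k\to\Mor$.

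\begin{proposition}\label{curve}
Let $R^\alg=\cO(\cB^\alg)[u^{\pm1}]$, and let $\sE$ be the base change of $E$ to $R^\alg$. Then $\sE$ has an orientation whose associated functor on $\Glo$ is $\bB A\mapsto(M_A^\alg,\bO_{M^\alg_A})$.
\end{proposition}

\begin{proof}
Multiplication by a nonzero integer on $E$ is flat, so $\sE_A$ is the base change of $M_A^\alg$ to $R^\alg$. Hence the functor of Example \ref{three} extends $A\mapsto\sE_A$. It takes values over $\Spec R^\alg$, because $\bB1$ is terminal. So it comes from a preorientation.

Let $f$ be a function on an affine neighbourhood of the zero section of $E$. By \eqref{taylor}, its image in $\pi_0((R^\alg)^{B\bT})=\cO(\cB^\alg)[[u^{-1}c_1]]$ is
\[
\sum_{j\geq0}\frac{(\partial^jf)(0)}{j!}\,(u^{-1}c_1)^j.
\]
Since the vector field $\partial$ vanishes nowhere, this identifies the completion of $E$ with the formal spectrum of that ring. Both spectral formal groups are flat over $R^\alg$, so the preorientation is an orientation.
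\end{proof}

The classifying map of $\sE$ gives the map $\TMF\to R^\alg\to R$ of the introduction.

\section{Derived complex analytic equivariant cohomology}\label{s4}

\subsection{Definition of $\bH_T$ and $\bE_G$}

Let $i\mapsto(M_i,\bO_i)$ be a functor from a small $\infty$-category $I$ to derived ringed spaces, and let $\pi_i:M_i\to Q$ be compatible continuous maps. To a presheaf of spaces $Y$ on $I$ we attach the sheaf
\begin{equation}\label{general}
\lim_{(i,\,y\in Y(i))}\pi_{i*}\bO_i
\end{equation}
on $Q$. This construction takes colimits of presheaves to limits, and it takes the presheaf represented by $i$ to $\pi_{i*}\bO_i$.

\begin{remark}\label{cosieve}
Let $U\subset Q$ be open. Let $I'\subset I$ be a full subcategory which contains every $i$ with $\pi_i^{-1}U\neq\emptyset$, and which contains the target of every morphism whose source it contains. Over $U$, the limit \eqref{general} may then be taken over the objects with $i\in I'$. Indeed, the diagram vanishes at the other objects, and these receive no morphisms from $I'$, so the diagram is right Kan extended from that part.
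\end{remark}

\begin{definition}
For a compact abelian Lie group $T$ and a $T$-space $Y$, and for a $G$-space $X$, put
\[
\bH_T(Y)=\lim_{T/K\to Y}(K^\C\hookrightarrow T^\C)_*\bO_K,\qquad\qquad\bE_G(X)=\lim_{G/A\to X}\pi_{A*}\bO_{M_A}.
\]
These are the cases $(I,Q)=(\Orb_T,T^\C)$ and $(\OrbG,M_G)$ of \eqref{general}, applied to fixed-point presheaves.
\end{definition}

For abelian $A\leq G$ we have $\bE_G(G/A\times X)\simeq\pi_{A*}\bE_A(X)$, since the slice of $\OrbG$ over $G/A$ is $\Orb_A$.

\subsection{Comparison with $\cH^\bullet_T$}

By definition, $\cH^\bullet_T(Y)$ is the ordinary limit of the sheaves $\cF^\bullet_T(Y_0)=H_T(Y_0)\otimes_{H_T}\cO^\bullet_T$ over all maps $Y_0\to Y$ from finite $T$-complexes. It agrees with $\cF_T^\bullet$ on finite $T$-spaces. For $U\subset T^\C$, put $Y^U=\bigcup_{\gamma\in U}Y^\gamma$, where $Y^\gamma$ is the fixed-point set of $\gamma(\C)$. Spong's localisation theorem \cite[Theorem 5.7]{Spong} says that $\cH^\bullet_T(Y)\to\cH^\bullet_T(Y^U)$ is an isomorphism over $U$ whenever $U$ is open and $\C^\times$-invariant.

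\begin{proposition}\label{compare}\hfill
\begin{enumerate}[(i)]
\item For finite $Y$ there is a natural equivalence $C_T(Y)\otimes_{C_T}\bO_T\simeq\bH_T(Y)$. This module is perfect, and its cohomology sheaf is $\cF^\bullet_T(Y)$.
\item For every $Y$ there is a natural map $h^\bullet\bH_T(Y)\to\cH^\bullet_T(Y)$, compatible with restriction to subgroups.
\item Let $U$ be a $\C^\times$-invariant open neighbourhood of $\gamma$ such that $Y^U=Y^\gamma$ and $Y^\gamma$ is finite. Over $U$, the map $\bH_T(Y)\to\bH_T(Y^\gamma)$ is an equivalence and the map in (ii) is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $C_T(Y)=\lim_{T/K\to Y}C_K$, so Lemma \ref{cw} gives a map $C_T(Y)\otimes_{C_T}\bO_T\to\bH_T(Y)$, natural in both $T$ and $Y$. The stalks of $\cO^\bullet_T$ are flat over $H_T$, so the source has cohomology sheaf $H_T(Y)\otimes_{H_T}\cO^\bullet_T$. For $Y=T/K$ this is the direct image of $\cO^\bullet_K$. So in that case the map is an equivalence, and the module is perfect by the Koszul resolution. Induction on cells gives (i).

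The map in (ii) is given by restriction along all $Y_0\to Y$. For $T\leq T'$, the change-of-group map of \cite[Proposition 6.3]{Spong} is determined by its composites with these restrictions. Each composite is restriction to $T'\times_TY_0$, followed by the map induced by $H_{T'}(T'\times_TY_0)\cong H_T(Y_0)$ and by restriction of functions. The change-of-group map for $\bH$ has the same description, by the naturality in $T$ noted above.

If $K^\C$ meets $U$, then $Y^K\subset Y^U=Y^\gamma$, so $Y^K=(Y^\gamma)^K$. The first claim of (iii) now follows from Remark \ref{cosieve}. The second follows from the first, together with (i) and the localisation theorem.
\end{proof}

We shall use two standard facts on Borel cohomology. First, if $K$ is abelian and $D\leq K$ acts trivially on a finite $K$-space $Y$, then
\begin{equation}\label{inflate}
H_K(Y)\cong H_K\otimes_{H_{K/D}}H_{K/D}(Y).
\end{equation}
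Indeed, $H_K$ is free over $H_{K/D}$, and the natural map is an isomorphism on orbits. Second, for a compact Lie group $Z$, connected or not, with maximal torus $S$ and $W=N_Z(S)/S$, we have
\begin{equation}\label{weyl}
H_Z(Y)\cong H_S(Y)^W.
\end{equation}
This holds because $Z/N_Z(S)$, the space of maximal tori of $Z$, has the rational cohomology of a point.

\section{Equivariant elliptic cohomology}\label{s5}

\subsection{The definition of $\bEll_G$}

\begin{definition}
For a $G$-space $X$, let $\bEll_{G,P,T}(X)$ be the sheaf on $\Fr(T)$ given by
\[
U\longmapsto\lim\ \bO_K(\alpha^{-1}U).
\]
The limit is over pairs consisting of a morphism $\alpha:(P_1,K)\to(P,T)$ and a point of $\Map_G(P_1,X)^K$.
\end{definition}

The index categories are functorial in $(P,T)$, so $(P,T)\mapsto(\Fr(T),\bEll_{G,P,T}(X))$ is a functor to derived ringed spaces. We denote it by $\bEll_G(X)$. By Lemma \ref{slice},
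\[
\bEll_{G,P,T}(X)\simeq\bH_T(\Map_G(P,X))|_{\Fr(T)}.
\]
The next lemma is due to Spong \cite[Section 6.7]{Spong}. Lemma \ref{hol} gives a short proof.

\begin{lemma}\label{locfin}
Let $X$ be finite and put $Y=\Map_G(P,X)$. Let $\gamma\in\Fr(T)$ have holonomy $\rho$, and let $T_\gamma$ be the closure of $\gamma(\C)$. Then $T/T_\gamma\cong A/D$, and $Y^\gamma\cong X^\rho$ is a finite $T$-space. Moreover, $Y^U=Y^\gamma$ for some $\C^\times$-invariant open neighbourhood $U$ of $\gamma$.
\end{lemma}

\begin{proof}
We have $T_\gamma=\gamma(\C)D$, so $T_\gamma A=T$ and $T_\gamma\cap A=D$. Applying \eqref{fixed} to $T_\gamma$ gives an $A$-homeomorphism $Y^\gamma\cong X^D$, and the latter is a finite $A/D$-space.

The group $A$ has only finitely many isotropy groups on $X$. Remove from $\Fr(T)$ every $\Fr(K)$ that does not contain $\gamma$ and for which $K\cap A$ is one of these groups. By Lemma \ref{hol}(iii), the remaining set $U$ is open. Suppose that $f\in Y$ is fixed by $\gamma'\in U$, and let $K$ be its stabiliser in $T$. Then $\gamma'\in\Fr(K)$, and $K\cap A$ is the stabiliser in $A$ of the point of $X$ corresponding to $f$. By the choice of $U$ we have $\gamma\in\Fr(K)$, so $f\in Y^\gamma$.
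\end{proof}

\begin{proposition}\label{lift}
The functor $\bEll_G$ takes homotopy colimits of $G$-spaces to limits. If $X$ is finite, then $\bEll_{G,P,T}(X)$ is perfect, and $h^\bullet\bEll_{G,P,T}(X)\cong\Ell^\bullet_{G,P,T}(X)$ naturally in $X$ and $(P,T)$. Near a frame with holonomy $\rho$,
\begin{equation}\label{localEll}
\bEll_{G,P,T}(X)\simeq C_T(X^\rho)\otimes_{C_T}\bO_T.
\end{equation}
\end{proposition}

\begin{proof}
By Remark \ref{cosieve}, the defining limit may be taken over transitive objects. By \eqref{fixed}, the presheaf $(P_1,K)\mapsto\Map_G(P_1,X)^K$ on $\cT$ is the pullback of the fixed-point presheaf of $X$ along $\cT\to\OrbG$. This pullback preserves colimits, which gives the first claim. The others follow from Proposition \ref{compare} and Lemma \ref{locfin}.
\end{proof}

\subsection{Change of subgroup}

Every morphism of $\OrbL$ is an isomorphism followed by an inclusion $(P,T)\to(P,T')$, so we consider only inclusions. The group $T'/T$ then acts on $(P,T)$, trivially on $\Fr(T)$, and so $\pi_0(T'/T)$ acts on $\Ell^\bullet_{G,P,T}(X)$.

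\begin{proposition}\label{change}
Let $X$ be finite and let $\phi:(P,T)\to(P,T')$ be an inclusion. The transition map induces an isomorphism
\[
h^\bullet\big(\phi^*\bEll_{G,P,T'}(X)\big)\xrightarrow{\ \sim\ }\Ell^\bullet_{G,P,T}(X)^{\pi_0(T'/T)}.
\]
\end{proposition}

\begin{proof}
By \eqref{localEll}, the transition map is obtained locally, by a flat extension of scalars, from
\[
C_T\otimes_{C_{T'}}C_{T'}(X^\rho)\longrightarrow C_T(X^\rho).
\]
Choose $T\leq T_1\leq T'$ such that $T_1/T$ is a finite complement to the identity component of $T'/T$. Then $B(T'/T_1)$ is simply connected. The Eilenberg--Moore theorem gives $C_{T_1}(Y)\simeq\C\otimes_{C_{T'/T_1}}C_{T'}(Y)$ for every finite $T'$-space $Y$. Applying this to $X^\rho$ and to a point gives $C_{T_1}\otimes_{C_{T'}}C_{T'}(X^\rho)\simeq C_{T_1}(X^\rho)$. Finally, $C_{T_1}\simeq C_T$ and $H_{T_1}(X^\rho)=H_T(X^\rho)^{T_1/T}$, because $T_1/T\cong\pi_0(T'/T)$ is finite.
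\end{proof}

Call a $K$-space $Y$ \emph{$K$-formal} if $H_K(Y)\to H^\bullet(Y;\C)$ is surjective.

\begin{proposition}\label{criterion}
For finite $X$, the section $\Ell^\bullet_G(X)$ is cocartesian if and only if $X^\rho$ is $Z(\rho)$-formal for every $\rho:\Z^2\to G$.
\end{proposition}

\begin{proof}
Let $\gamma\in\Fr(T)$ have holonomy $\rho$. By \eqref{inflate} and Lemma \ref{locfin}, the rings $H_T(X^\rho)$, $H_{T/T_\gamma}(X^\rho)$ and $H_A(X^\rho)$ have the same image $J$ in $H^\bullet(X^\rho;\C)$.

Assume the formality condition, and let $T\leq T'$. Since $A'\leq Z(\rho)$, the space $X^\rho$ is $A'$-formal, and hence $T'$-formal. By the Leray--Hirsch theorem, lifts of a basis of $H^\bullet(X^\rho;\C)$ form a basis of $H_{T'}(X^\rho)$ over $H_{T'}$, and their restrictions form a basis of $H_T(X^\rho)$ over $H_T$. So the transition map is an isomorphism at $\gamma$.

Conversely, assume that the section is cocartesian. Fix $\rho$ and an abelian subgroup $A\leq G$ containing its image. By Proposition \ref{fibration} and the proof of Lemma \ref{hol}, these come from some $(P,T)$ and $\gamma\in\Fr(T)$. At $\gamma$, the transition map for $T_\gamma\leq T$ has target $H^\bullet(X^\rho;\C)\otimes\cO^\bullet_{T_\gamma,\gamma}$. By \eqref{inflate}, its image is $J\otimes\cO^\bullet_{T_\gamma,\gamma}$. So $X^\rho$ is $A$-formal for every such $A$.

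Each element of $Z$ lies in such a subgroup $A$, and therefore acts trivially on $H^\bullet(X^\rho;\C)$. The case $A=A_\rho$ shows that the $W$-equivariant map $H_S(X^\rho)\to H^\bullet(X^\rho;\C)$ is surjective. It remains surjective on $W$-invariants, so $X^\rho$ is $Z$-formal by \eqref{weyl}.
\end{proof}

\begin{example}\label{counter}
Let $G$ be nontrivial and $X=G$. For trivial $\rho$, the map $H_G(G)=\C\to H^\bullet(G;\C)$ is not surjective, so $\Ell^\bullet_G(G)$ is not cocartesian.

For abelian $G$ the failure can be seen directly. Take $P=\bT^2\times G$, $T=\bT^2$ and $T'=\bT^2\times G$. A frame in $T$ fixes exactly the constant maps $\bT^2\to G$. So the transition map is the unit
\[
\cO^\bullet_{\Fr(T)}\longrightarrow H^\bullet(G;\C)\otimes\cO^\bullet_{\Fr(T)}.
\]
For $G=U(1)$, the derived pullback restores the missing class. For $G=\Z/2$ it does not, which shows that the invariants in Proposition \ref{change} are necessary. The proof of \cite[Proposition 6.7]{Spong} uses a K\"unneth isomorphism for products with $T'/T$, which fails in both cases.
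\end{example}

\subsection{Descent to the moduli space}

\begin{proposition}\label{pullback}
For every $G$-space $X$ there is an equivalence $\hol_T^{-1}\bE_A(X)\simeq\bEll_{G,P,T}(X)$, natural in $X$ and in $(P,T)\in\cT$.
\end{proposition}

\begin{proof}
As in Proposition \ref{lift}, the right-hand side is a limit over transitive objects $(P_1,K)\to(P,T)$ equipped with a map $P_1/K\to X$. The sheaf $\bE_A(X)$ is a limit over orbits $G/A_1\to G/A$ equipped with a map $G/A_1\to X$. The functor $\cT\to\OrbG$ and Lemma \ref{holnat} therefore give a natural map from left to right.

By Proposition \ref{fibration}, the first index category is left fibred over the second. Its fibre over an inclusion $A_1\leq A$ is the homotopy fibre of $\Ex(A_1)\to\Ex(A)$ over $T$. This is the set of subgroups $K$ in Lemma \ref{hol}(iii). The limit of a contravariant functor on the total category of a left fibration can be computed fibrewise. So, on an open set $U$ on which $\hol_T$ is injective, our map is a limit of the maps
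\[
\bO_{M_{A_1}}\big(\hol_T(U)\cap M_{A_1}\big)\longrightarrow\prod_K\bO_K\big(U\cap\Fr(K)\big).
\]
These are equivalences by parts (i) and (iii) of Lemma \ref{hol}.
\end{proof}

Write $\varpi_T=\pi_A\circ\hol_T:\Fr(T)\to M_G$. For objects that are not transitive, $\varpi_T$ is the empty map.

\begin{corollary}\label{descent}
For every $G$-space $X$ we have $\lim_{(P,T)}\varpi_{T*}\bEll_{G,P,T}(X)\simeq\bE_G(X)$. For finite $X$ we also have an isomorphism of ordinary limits
\[
\cE^\bullet_G(X):=\lim_{(P,T)}\varpi_{T*}\Ell^\bullet_{G,P,T}(X)\ \cong\ \lim_{G/A\in\OrbG}\pi_{A*}h^\bullet\bE_A(X).
\]
\end{corollary}

\begin{proof}
As in Remark \ref{cosieve}, both limits over $(P,T)$ may be taken over $\cT$. We compute them fibrewise over $\OrbG$. By Proposition \ref{pullback} and Lemma \ref{hol}(ii), the limits over $\Ex(A)$ are $\pi_{A*}\bE_A(X)$ and $\pi_{A*}h^\bullet\bE_A(X)$ respectively. This gives the second claim. For the first, recall that $\pi_{A*}\bE_A(X)\simeq\bE_G(G/A\times X)$, and that the colimit of all representable presheaves is the terminal presheaf.
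\end{proof}

\subsection{Relation to topological modular forms}

We need the following fact, whose proof is postponed to Section \ref{last}. The limit in it is infinite when $G$ is not abelian, so the statement is not formal.

\begin{proposition}\label{basechange}
Let $\sE$ be an oriented elliptic curve over a ring $k$ as in Section \ref{oriented}. For every $k$-module $N$ and every finite $G$-space $X$, the map
\[
N\otimes_kk_G(X)\longrightarrow\lim_{G/A\to X}N\otimes_k\Gamma(\sE_A,\cO)
\]
is an equivalence.
\end{proposition}

\begin{theorem}\label{tmf}
Let $X$ be a finite $G$-space and let $\sE$ be the oriented curve of Proposition \ref{curve}.
\begin{enumerate}[(i)]
\item For transitive $(P,T)$, the sheaf $\bEll_{G,P,T}(X)$ is the pullback of $\bE^\GM_A(X)$ along $\Fr(T)\to M_A\to\sE_A$.
\item There are natural equivalences of $E_\infty$-$R$-algebras
\[
R\otimes_{\TMF}\TMF_G(X)\simeq\Gamma(M_G,\bE_G(X))\simeq\lim_{(P,T)}\Gamma(\Fr(T),\bEll_{G,P,T}(X)).
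\]
\end{enumerate}
\end{theorem}

\begin{proof}
Example \ref{three} and Proposition \ref{curve} give maps $(M_A,\bO_{M_A})\to\sE_A$, natural on $\Glo$. They induce a map from the pullback of $\bE^\GM_A(X)$ to $\bE_A(X)$. This map is an equivalence on $A$-orbits, since analytification is flat and commutes with direct image along closed immersions. So it is an equivalence on finite $A$-spaces, and (i) follows from Proposition \ref{pullback}.

The second equivalence in (ii) is Corollary \ref{descent}. For the first, consider the natural maps
\[
R\otimes_{R^\alg}\Gamma(\sE_A,\cO)\longrightarrow\Gamma(M_A,\bO_{M_A}).
\]
On cohomology they are sums of the maps $\cO(\cB)\otimes_{\cO(\cB^\alg)}H^i(M_A^\alg,\cO)\to H^i(M_A,\cO)$. The scheme $M^\alg_A$ is an abelian scheme over a finite \'etale cover of $\cB^\alg$, so the higher direct images of its structure sheaf are vector bundles. They commute with analytification \cite[XII, Th\'eor\`eme 4.2]{SGA}. Since $\cB$ is Stein, the maps are isomorphisms. Taking the limit over $G/A\to X$, and using Proposition \ref{basechange} with $N=R$, we get
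\[
R\otimes_{R^\alg}R^\alg_G(X)\simeq\Gamma(M_G,\bE_G(X)).
\]

It remains to show that the natural map $R^\alg\otimes_\TMF\TMF_G(X)\to R^\alg_G(X)$ is an equivalence. Each $\sE_A$ is quasi-compact and separated, so Proposition \ref{basechange} gives $k'\otimes_kk_G(X)\simeq k'_G(X)$ for every map $k\to k'$ of rings as in Section \ref{oriented}. Hence $k\mapsto k_G(X)$ is a quasi-coherent sheaf on $\Mor$, with global sections $\TMF_G(X)$. By a theorem of Mathew and Meier \cite{MM}, taking global sections is an equivalence from quasi-coherent sheaves on $\Mor$ to $\TMF$-modules. So $k\otimes_\TMF\TMF_G(X)\simeq k_G(X)$ whenever $\Spec k\to\Mor$ is \'etale.

Choose such a map which is a cover, and put $\Spec k'=\Spec k\times_{\Mor}\Spec R^\alg$. Then $k'$ is \'etale and faithfully flat over $R^\alg$. After base change to $k'$, both sides of the map in question become $k'_G(X)$. This completes the proof.
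\end{proof}

\subsection{Coherence}\label{coherence}

In this subsection $X$ is finite, and we use Notation \ref{rho}.

\begin{lemma}\label{abelian}
Let $A\leq G$ be abelian and $\rho\in M_A$. Near $\rho$, in the chart \eqref{chart}, there is an isomorphism
\[
h^\bullet\bE_A(X)\cong H_A(X^\rho)\otimes_{H_A}\cO^\bullet_{V\times A^\C}.
\]
Its germ at $\rho$ is natural in $X$, and is natural in $A$ for inclusions and for conjugation by elements of $Z$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the tautological frame in $T=(\C\times A)/\Lambda_0$. We use $\hol_T$ to identify neighbourhoods of $\gamma$ and $\rho$. By Propositions \ref{lift} and \ref{pullback}, and by \eqref{inflate}, the left-hand side is
\[
H_T(X^\rho)\otimes_{H_T}\cO^\bullet\cong H_{A/D}(X^\rho)\otimes_{H_{A/D}}\cO^\bullet,
\]
where $H_{A/D}$ acts on $\cO^\bullet$ through $\Fr(T)\to(T/T_\gamma)^\C=(A/D)^\C$. This map sends the frame with coordinates $(\Lambda,\xi)$ to $\xi$ modulo $D$. Indeed, both are homomorphisms $\C\to A/D$ close to zero, and they agree on $\Lambda$. A second application of \eqref{inflate} gives the formula. An inclusion, or conjugation by an element of $Z$, lifts to a morphism of $\cT$ that preserves tautological frames, and each step is natural for such morphisms.
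\end{proof}

Since $\pi_A$ is proper with finite fibres, a stalk of a direct image along $\pi_A$ is the sum of the stalks over the fibre. So the projection $G/A_\rho\times X\to X$ induces a map
\[
r_X:\ (h^\bullet\bE_G(X))_{[\rho]}\longrightarrow\Psi(X):=\big((h^\bullet\bE_{A_\rho}(X))_\rho\big)^W.
\]
Let $\mathfrak O$ be the stalk of $\cO^\bullet_{V\times S^\C}$ at $(\Lambda_0,0)$. For an abelian $K\leq Z$ whose identity component $K^0$ lies in $S$, the morphism $K^\C\to S^\C/W=\Spec H_Z$ is finite, and only $0$ maps to $0$. Analytification commutes with finite direct images, so
\begin{equation}\label{finite}
H_K\otimes_{H_Z}\mathfrak O^W\cong\cO^\bullet_{V\times K^\C,(\Lambda_0,0)}.
\end{equation}
We also have $H_{A_\rho}(X^\rho)=H_S(X^\rho)$, because $A_\rho/S$ is finite and is generated by $D$, which acts trivially. Lemma \ref{abelian}, \eqref{finite} for $K=S$, and \eqref{weyl} now give
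\begin{equation}\label{psi}
\Psi(X)\cong\big(H_S(X^\rho)\otimes_{H_Z}\mathfrak O^W\big)^W\cong H_Z(X^\rho)\otimes_{H_Z}\mathfrak O^W.
\end{equation}

\begin{proposition}\label{stalk}
The map $r_X$ is an isomorphism.
\end{proposition}

\begin{proof}
First let $X=G/A'$ with $A'$ abelian. The source of $r_X$ is the sum of the stalks $\cO^\bullet_{M_{A'},\rho'}$ over the points $\rho'\in M_{A'}$ conjugate to $\rho$. The map $gA'\mapsto g^{-1}\rho g$ puts these points in bijection with the $Z$-orbits in $X^\rho$. In each orbit choose a point $gA'$ whose stabiliser $K=gA'g^{-1}$ satisfies $K^0\leq S$, and put $K_1=DK^0\leq A_\rho\cap K$. Restriction to these points and subgroups gives a map
\[
\Psi(X)\longrightarrow\bigoplus\cO^\bullet_{M_{K_1},\rho}.
\]
It is an isomorphism by \eqref{psi} and \eqref{finite}, since $H_Z(Z/K)=H_K=H_{K_1}$. Its composite with $r_X$ is the sum of the pullbacks along the open embeddings $M_{K_1}\subset M_K\cong M_{A'}$, and so is also an isomorphism. Hence $r_X$ is an isomorphism. Both sides of $r_X$ are cohomology theories in $X$, so the same holds for every finite $G$-complex with abelian isotropy.

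For the general case, embed $G$ in $U(n)$ and let $\Fl=U(n)/\bT^n$. The symmetric group $\mathfrak S_n$ acts freely on $\Fl$ by $G$-maps. For any $\rho':\Lambda\to G$, the quotient $\Fl^{\rho'}/\mathfrak S_n$ is the space of maximal tori of $U(n)$ that contain the image of $\rho'$. These are the maximal tori of the centraliser of $\rho'$ in $U(n)$, which is a product of unitary groups. So $\Fl^{\rho'}/\mathfrak S_n$ is rationally acyclic. By \eqref{psi} it follows that $\Psi(X)\cong\Psi(X\times\Fl)^{\mathfrak S_n}$.

We claim that the map
\[
\bE_G(X)\longrightarrow\bE_G(X\times\Fl)^{h\mathfrak S_n}
\]
is also an equivalence. Both sides are defined for all presheaves on $\OrbG$ and take colimits to limits, so we may take $X=G/A$. The map is then the direct image of $\bE_A(\pt)\to\bE_A(\Fl)^{h\mathfrak S_n}$. Over $\C$, the homotopy fixed points of a finite group are split off by averaging, and so they commute with stalks and cohomology. The claim therefore follows from Lemma \ref{abelian} and the acyclicity just proved.

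Thus $r_X$ is obtained from $r_{X\times\Fl}$ by taking $\mathfrak S_n$-invariants. Since $X\times\Fl$ is finite with abelian isotropy, $r_X$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $A=A_\rho$. Choose $U$ as in Lemma \ref{localM}, so small that Lemma \ref{abelian} gives a $W$-equivariant isomorphism on $U$. Let $q:U\to U/W$ be the projection. Restriction gives a map of sheaves
\begin{equation}\label{neighbourhood}
h^\bullet\bE_G(X)|_{U/W}\longrightarrow\big(q_*(h^\bullet\bE_A(X)|_U)\big)^W.
\end{equation}
By Lemma \ref{localM}, its stalk at $[\rho']$ is the map $r_X$ for $\rho'$. So it is an isomorphism. The calculation \eqref{psi}, carried out with $q_*\cO^\bullet_U=H_S\otimes_{H_Z}\cO^\bullet_{U/W}$, identifies the target with $H_Z(X^\rho)\otimes_{H_Z}\cO^\bullet_{U/W}$. The case $X=\pt$ shows that $M_G$ is locally the normal complex space $U/W$. Coherence follows because $H_Z(X^\rho)$ is finitely generated over $H_Z$.

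Next we show that the natural map
\[
h^\bullet\bE_G(X)\longrightarrow\lim_{G/A'}\pi_{A'*}h^\bullet\bE_{A'}(X)\cong\cE^\bullet_G(X)
\]
is an isomorphism, where we use Corollary \ref{descent}. It is injective by \eqref{neighbourhood}. Let $s=(s_{A'})$ be a section of the target over $U/W$. Then $s_A|_U$ is $W$-invariant. After subtracting a section of the source, we may assume that $s_A|_U=0$, and we must show that $s=0$.

Consider the germ of $s_{A'}$ at a point $\rho'\in M_{A'}$ lying over $U/W$. After conjugation in $G$ we may assume that $\rho'\in U$. After a further conjugation in $Z(\rho')$ we may assume that $A'^0\leq S$. The group $K$ generated by $A'^0$ and the image of $\rho'$ then lies in $A\cap A'$, so the germ of $s_K$ at $\rho'$ vanishes. Since $K$ has finite index in $A'$, the map $H_{A'}(X^{\rho'})\to H_K(X^{\rho'})$ is a split injection of modules. By Lemma \ref{abelian}, the germ of $s_{A'}$ vanishes too.

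So $\cE^\bullet_G(X)=h^\bullet\bE_G(X)$, and in particular $\cE^\bullet_G$ is a cohomology theory. The spectral sequence is the hypercohomology spectral sequence of $\bE_G(X)$. It converges because $M_G$ has finite cohomological dimension, and Theorem \ref{tmf} identifies its abutment.
\end{proof}

\subsection{Relation to Grojnowski's theory}

If $G$ is a torus, Proposition \ref{pullback} shows that $\cE^\bullet_G(X)$ is obtained by descent from Spong's sheaf for the trivial bundle. By \cite[Proposition 6.15]{Spong}, which rests on \cite{Spong21}, it restricts to Grojnowski's sheaf over each elliptic curve. For connected groups, Grojnowski's sheaf is obtained by taking Weyl invariants.

\begin{corollary}
Let $G$ be connected, with maximal torus $S$ and Weyl group $W_G$, and let $X$ be finite. Then $M_S/W_G$ is a connected component of $M_G$, and over it
\[
\cE^\bullet_G(X)\cong(\pi_{S*}\cE^\bullet_S(X))^{W_G}.
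\]
\end{corollary}

\begin{proof}
For $\rho\in M_S$ we may take $A_\rho=S$, and $W$ is then the stabiliser of $\rho$ in $W_G$. The image of the connected space $M_S$ is closed, and it is open by Lemma \ref{localM}. The nonempty fibres of $\pi_S$ are the $W_G$-orbits. So on stalks the restriction map is the isomorphism of Proposition \ref{stalk}.
\end{proof}

\begin{example}
The other components of $M_G$ also contribute to $\TMF_G$. For $G=SO(3)$ there is one further component. It is isomorphic to $\cB$ and consists of the homomorphisms onto a Klein four-group $D$, which is its own centraliser. By Theorems B and C, the ring $R\otimes_\TMF\TMF_{SO(3)}(X)$ is a product of two factors. The first is computed by the cohomology of Grojnowski's sheaf, through the spectral sequence. The second has cohomology $H^\bullet(X^D;\C)\otimes\cO(\cB)[u^{\pm1}]$.
\end{example}

\subsection{Proof that $k_G$ commutes with base change}\label{last}

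We prove Proposition \ref{basechange}. We use one consequence of the orientation. On finite complexes with an action of a torus, $\bE^\GM$ takes products to tensor products, and it takes restriction along a homomorphism of tori to pullback \cite[Theorem 3.4.4 and Proposition 3.4.5]{LMN}. The product formula for the circle is due to Gepner and Meier \cite{GM}.

In this subsection $E$ and $E_A$ denote the ordinary schemes underlying $\sE$ and $\sE_A$. If $V$ is a complex representation of an abelian group $A$ with weights $\chi_1,\dots,\chi_n$, let $\mathfrak D_A\subset E_A\times E$ be the sum of the graphs of the maps $\chi_i:E_A\to E$. It is a relative effective divisor of degree $n$ over $E_A$.

\begin{lemma}\label{projective}
Let $L$ be the standard character of $\bT$. The homotopy sheaves of $\bE^\GM_{A\times\bT}(S(V\otimes L^{-1}))$ are $\cO_{\mathfrak D_A}\otimes_{\pi_0k}\pi_*k$, as a quotient of those of the structure sheaf.
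\end{lemma}

\begin{proof}
Embed $K=A\times\bT$ in a torus $K'$, and extend the characters $\psi_i=\chi_iL^{-1}$ to $K'$. Let $V'$ be their sum. The reduced sheaf of $S^L$ is the ideal $\cO(-e)$ of the zero section. By the result quoted above, the reduced sheaf of $S^{V'}$ is $\bigotimes_i\psi_i^*\cO(-e)$. So $\bE^\GM_{K'}(S(V'))$ is the cofibre of the product map $\bigotimes_i\psi_i^*\cO(-e)\to\cO$.

Now $K'\times_KS(V')\cong K'/K\times S(V')$. By the product formula, the sheaf in the lemma and the restriction of this cofibre to $\sE_K$ have the same direct image along the closed immersion $\sE_K\to\sE_{K'}$. On $E_K=E_A\times E$, the product map is the inclusion of the ideal of $\mathfrak D_A$. The lemma follows because $\sE_K$ is flat over $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{basechange}]
An \emph{open system} $U$ is a family of open sets $U_A\subset E_A$, for $G/A\in\OrbG$, which is compatible with preimages along all morphisms. Put
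\[
k_U(X;N)=\lim_{G/A\to X}N\otimes_k\Gamma(U_A,\cO_{\sE_A}).
\]
We prove that $\beta_X:N\otimes_kk_U(X;k)\to k_U(X;N)$ is an equivalence for all open systems $U$ and all finite $X$.

Compact Lie groups satisfy the descending chain condition, so we may assume the statement for all proper subgroups of $G$. It then holds for the orbits $G/H$ with $H\neq G$, and so for all finite $X$ without fixed points. It remains to treat $X=\pt$. This case is clear if $G$ is abelian. Otherwise choose an irreducible complex representation $V$ of dimension $n\geq2$. Its projective space $\bP(V)$ has no fixed points, so $\beta_{\bP(V)}$ is an equivalence for every $U$.

Let $\mathrm{Div}$ be the projective $\pi_0k$-scheme of relative effective divisors of degree $n$ on $E$. The divisors $\mathfrak D_A$ define compatible maps $d_A:E_A\to\mathrm{Div}$. We can cover $\mathrm{Div}$ by finitely many open sets $Q$ with the following property: over $Q$, the universal divisor maps into an affine open set $E'\subset E$, and some functions $e_1,\dots,e_n\in\cO(E')$ form a basis of its coordinate algebra. At a single point of $\mathrm{Div}$ this can be arranged, because a finite subset of $E$ lies in an affine open set, and both conditions are open. The functors $U\mapsto k_U(X;N)$ satisfy Mayer--Vietoris. So we may assume that $U_A\subset d_A^{-1}Q$ for all $A$, for a single such $Q$.

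The tautological line bundle gives compatible maps $\sE_A\to\sE$, indexed by the maps $G/A\to\bP(V)$. Each of them is induced by a weight of $V$, and so it carries $U_A$ into $E'$. The $e_i$ therefore pull back to classes in $\pi_0k_U(\bP(V);k)$. Multiplication by these classes gives a natural map
\begin{equation}\label{LH}
k_U(X;N)^{\oplus n}\longrightarrow k_U(X\times\bP(V);N).
\end{equation}
We claim that it is an equivalence. Both sides take colimits of presheaves on $\OrbG$ to limits, so we may take $X=G/A$. Since $\bP(V)$ is a finite $A$-space, we may then take $N=k$. The quotient orbispace of $\bP(V)$ by $A$ is that of $S(V\otimes L^{-1})$ by $A\times\bT$, and the tautological bundle corresponds to $L$. So the target of \eqref{LH} consists of the sections over $U_A\times E$ of the sheaf in Lemma \ref{projective}. By that lemma and the choice of $Q$, the direct image of this sheaf on $U_A$ is free on $e_1,\dots,e_n$. This proves the claim.

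For $X=\pt$, the equivalences \eqref{LH} identify $\beta_{\bP(V)}$ with a sum of $n$ copies of $\beta_\pt$. So $\beta_\pt$ is an equivalence.
\end{proof}

\end{document}
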